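# Traces of backward shift invariant subspaces: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal H_1\subset\mathcal H_2$ be Hilbert spaces of analytic functions on the disc. Fricain, Mashreghi and Rupam gave a sufficient condition for every backward shift invariant subspace of $\mathcal H_1$ to be the trace of one of $\mathcal H_2$. We prove that the trace map is a lattice isomorphism if and only if the functions $\varphi\in H^\infty$ with $M_\varphi^*\mathcal H_2\subset\mathcal H_1$ have no common inner factor. When $\mathcal H_1$ contains the reproducing kernels of $\mathcal H_2$, this condition is also necessary for the trace map to be onto. The proof shows as well that two nested Hilbert $H^\infty$-modules have the same sets of uniqueness if and only if a nonzero bounded function multiplies the larger into the smaller.

## 1. Introduction

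A *space* will mean a Hilbert space of analytic functions on the unit disc $\mathbb D$ with continuous point evaluations. A *module* is a space on which every $\varphi\in H^\infty$ acts as a multiplication operator $M_\varphi$.

Call a pair of spaces $\mathcal H_1\subset\mathcal H_2$ *admissible* if $\mathcal H_2$ is a module whose reproducing kernels $k_\lambda$ are all nonzero, and $M_\varphi^*\mathcal H_1\subset\mathcal H_1$ for all $\varphi\in H^\infty$. Here adjoints are taken in $\mathcal H_2$. Put $X=M_z^*$ and $X_1=X|\mathcal H_1$, and define
$$
\tau:\operatorname{Lat}X\to\operatorname{Lat}X_1,\quad \tau(E)=E\cap\mathcal H_1,
\qquad
\mathfrak c=\{\varphi\in H^\infty: M_\varphi^*\mathcal H_2\subset\mathcal H_1\}.
$$
The set $\mathfrak c$ is an ideal. Recall that an ideal of $H^\infty$ is weak\* dense exactly when no nonconstant inner function divides all its elements.

### Previous results

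Fricain, Mashreghi and Rupam [FMR] asked when $\tau$ is onto. They assume that $X$ and $X_1$ are contractions, which implies admissibility [FMR, Lemma 3.1 and Theorem 3.3]. Their main result, Theorem 4.1, is the following.

> If $\mathfrak c$ contains an outer function, then $\tau$ is onto, and $\tau(E)=\mathcal H_1$ only for $E=\mathcal H_2$.

This contains Sarason's theorem [Sa] on de Branges–Rovnyak spaces $\mathcal H(b)$ with $b$ non-extreme, and gives its analogue for sub-Bergman spaces. Aleman and Malman [AM] extended Sarason's theorem to the $M_z$-invariant spaces $\mathcal H[\mathbf B]$ of finite rank. Sufficient conditions of this type are instances of the pseudosimilarity method of Kapustin and Lipin [KL]; see also Gamal' [G].

In the negative direction, [FMR] shows that $\tau$ is not onto for the Dirichlet space inside $H^2$. To my knowledge no general converse was known.

### New results

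**Theorem A.** *For an admissible pair, the following are equivalent.*

- (a) *$\mathfrak c$ is weak\* dense in $H^\infty$.*
- (b) *$\tau$ is a bijection.*
- (c) *$k_\lambda\in\mathcal H_1$ for a dense set of $\lambda\in\mathbb D$, and $\tau$ is onto.*
- (d) *$k_\lambda\in\mathcal H_1$ for a dense set of $\lambda\in\mathbb D$, and every closed subspace of $\mathcal H_1$ spanned by kernels $k_\lambda$ lies in the range of $\tau$.*

*In that case $\tau$ is a lattice isomorphism, and its inverse is closure in $\mathcal H_2$.*

If $\varphi\in\mathfrak c$ and $\varphi(\lambda)\ne0$, then $k_\lambda\in\mathcal H_1$. So Theorem A completely answers the question of [FMR] whenever $\mathcal H_1$ contains the kernels, and whenever $\mathfrak c\neq\{0\}$. No contractivity is assumed. Section 8 shows that (a) is strictly weaker than the hypothesis of [FMR], and that the condition on kernels cannot be dropped from (c).

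The main new point is the implication (d)⇒(a). It comes from a theorem on zero sets. For modules $H\subset K$ and $Z\subset\mathbb D$, write
$$
(H:K)=\{\varphi\in H^\infty:\varphi K\subset H\},\qquad I_K(Z)=\{y\in K:y|_Z=0\}.
$$
We call $Z$ a *set of uniqueness* for $K$ if $I_K(Z)=\{0\}$.

**Theorem B.** *Let $H\subset K$ be modules, and suppose that the functions in $K$ have no common zero.*

1. *$(H:K)$ is weak\* dense in $H^\infty$ if and only if $I_H(Z)$ is dense in $I_K(Z)$ for every $Z\subset\mathbb D$.*
2. *$(H:K)\ne\{0\}$ if and only if $H$ and $K$ have the same sets of uniqueness. If $(H:K)=\{0\}$, then for a residual set of $v\in K$ the zero set of $v$ is a set of uniqueness for $H$.*

Horowitz [H] and Lyons–Zhai [LZ] distinguished the zero sets of radially weighted Bergman spaces $A^p$. Part 2 concerns only Hilbert spaces, but it needs neither rotation invariance nor an integral norm.

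Theorem A turns several sufficient conditions of [FMR] and [AM] into exact criteria. Below, $A^2$ is the Bergman space, and operator ranges carry the range norm. For analytic $\mathbf B=(b_i)$ with $\sum|b_i|^2\le1$ and $\mathbf B(0)=0$, the space $\mathcal H[\mathbf B]$ is $(I-\sum M_{b_i}M_{b_i}^*)^{1/2}H^2$. A *Beurling–Carleson set* is a closed null set in $\mathbb T$ whose complementary arcs $I_n$ satisfy $\sum|I_n|\log(1/|I_n|)<\infty$.

**Corollary C.**

1. *Let $\mathcal H_1\subset H^2$ be admissible and contain the Szegő kernels. Then $\tau$ is onto if and only if $\mathfrak c$ contains an outer function. If such a space is $\mathcal H[\mathbf B]$, of finite or infinite rank, the condition is $\log(1-\sum|b_i|^2)\in L^1(\mathbb T)$.*
2. *Let $b:\mathbb D\to\mathbb D$ be analytic, and let $\mathcal H_1=(I-M_bM_b^*)^{1/2}A^2\subset A^2$ be the sub-Bergman space. Then $\tau$ is onto if and only if $b$ is a non-extreme point of the unit ball of $H^\infty$.*
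3. *Let $0\ne\varphi\in H^\infty$ and $\mathcal H_1=M_\varphi^*A^2\subset A^2$. Then $\tau$ is onto if and only if the singular measure of $\varphi$ is carried by a countable union of Beurling–Carleson sets.*

The proof of Theorem B has two ingredients. Section 3 shows that if many functions of $K$ have some denominator carrying them into $H$, then all of $K$ has a common one. Section 4 shows how to perturb $v\in K$ so that a prescribed functional of $g$ is controlled by $\|gv\|_K$.

## 2. Preliminaries

Let $\mathcal O$ be the space of analytic functions on $\mathbb D$, with locally uniform convergence. The symbols $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ refer to $H^2$, and $m$ is normalized Lebesgue measure on $\mathbb T$.

We use the following standard facts without further comment.

- Inclusions between spaces are bounded, and every space embeds continuously in $\mathcal O$.
- If a bounded sequence in a space converges pointwise, its limit belongs to the space and the convergence is weak. Closed balls are compact in $\mathcal O$.
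- A module has a constant $\gamma\ge1$ with $\|\varphi y\|\le\gamma\|\varphi\|_\infty\|y\|$. When two modules are in play, $\gamma$ serves for both.

A bounded linear or conjugate-linear map from $H^\infty$ to a Hilbert space is called *weak\* continuous* if it is continuous from the weak\* to the weak topology. By the Krein–Šmulian theorem, it suffices to check this on bounded pointwise convergent sequences. Hence $\varphi\mapsto\varphi y$ and $\varphi\mapsto M_\varphi^*y$ are weak\* continuous in any module.

We use two theorems from Banach space theory.

**Bourgain's theorem** [B]. Every bounded operator $T$ from the disc algebra to a Hilbert space is 2-summing. With Pietsch's domination theorem, this gives a positive measure $\mu$ on $\mathbb T$ such that $\|T\varphi\|^2\le\int|\varphi|^2d\mu$ and $\mu(\mathbb T)\le C_0\|T\|^2$, where $C_0$ is absolute.

**Stegall's variational principle** [St], [P, Chapter 5]. Let $\Psi$ be a bounded upper semicontinuous real function on a closed ball of a Hilbert space. Then there are vectors $y$ of arbitrarily small norm such that $\Psi+\operatorname{Re}\langle\cdot,y\rangle$ attains its maximum on the ball.

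**Lemma 1.** *If $T$ is a weak\* continuous linear or conjugate-linear map from $H^\infty$ to a Hilbert space, there is $u\ge0$ with $\int u\,dm\le C_0\|T\|^2$ and*
$$
\|T\varphi\|^2\le\int|\varphi|^2u\,dm\qquad(\varphi\in H^\infty).
$$

*Proof.* Passing to the conjugate Hilbert space if necessary, assume that $T$ is linear. Let $\mu=u\,dm+\mu_s$ be the Lebesgue decomposition of the measure in Bourgain's theorem. For a compact null set $E\subset\mathbb T$, take a disc algebra function $g$ with $g=1$ on $E$ and $|g|<1$ on $\overline{\mathbb D}\setminus E$. For $\varphi$ in the disc algebra,
$$
\|T\varphi\|^2\le\liminf_n\|T(\varphi(1-g^n))\|^2\le\int_{\mathbb T\setminus E}|\varphi|^2d\mu .
$$
Letting $\mu_s(\mathbb T\setminus E)\to0$ removes $\mu_s$. For general $\varphi\in H^\infty$, apply the result to $\varphi(rz)$ and let $r\to1$. ∎

## 3. A common denominator

Let $H\subset K$ be modules. For $\kappa\in H^2$ put
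$$
D_\kappa=\{v\in K:\ pv\in H\text{ for some }p\in H^2\text{ with }\langle p,\kappa\rangle=1\}.
$$
The next result is an analogue, for a non-closed submodule, of the local characterization of $C_0$ operators by Sz.-Nagy and Foias [SF].

**Proposition 2.** *If $D_\kappa$ is not meagre in $K$, there are $p\in H^2$ with $\langle p,\kappa\rangle=1$ and an outer $F\in H^2$ such that $(p/F)^3\in(H:K)$.*

*Proof.* For $M\in\mathbb N$, consider the set of $v\in D_\kappa$ for which $p$ can be chosen with $\|p\|_2^2+\|pv\|_H^2\le M$. It is closed, by weak compactness. These sets cover $D_\kappa$, so one of them contains a closed ball $\mathcal B$, with centre $v_*$ and radius $r>0$. Fix the corresponding $M$.

**Step 1: regularization.** For $t\ge1$ and $y\in K$ put
$$
\|y\|_t^2=\min_{x\in H}\big(\|x\|_H^2+t\|y-x\|_K^2\big).
$$
This is a Hilbert norm equivalent to that of $K$. The resulting module $K_t$ still has constant $\gamma$, and $\|y\|_t\le\|y\|_H$ for $y\in H$. We fix $t$ until Step 5. The constants $L,C_1,C_2,C_3$ below do not depend on $t$.

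For $v\in K$, the set $G_v=\{(q,qv):q\in H^2,\ qv\in K\}$ is a closed subspace of $H^2\oplus K_t$. Define
$$
\Phi(v)=\min\{\|q\|_2^2+\|qv\|_t^2:(q,qv)\in G_v,\ \langle q,\kappa\rangle=1\}.
$$
Then $0\le\Phi\le M$ on $\mathcal B$.

The pairs with $q\in H^\infty$ are dense in $G_v$. Indeed, let $(q,qv)\in G_v$, and let $\chi_n$ be outer with modulus $\min(1,n/|q|)$ on $\mathbb T$ and $\chi_n(0)>0$. Then $\chi_nq\in H^\infty$ and $(\chi_nq,\chi_nqv)\to(q,qv)$ weakly.

Thus $\Phi(v)$ is the infimum of $\|q\|_2^2+\|qv\|_t^2$ over the fixed set
$$
Q=\{q\in H^\infty:\langle q,\kappa\rangle=1\}.
$$
In particular, $\Phi$ is upper semicontinuous on $K$.

**Step 2: choice of a vector.** Put $L=(M+2)/r^2$. By Stegall's principle there is $y\in K$ with $\|y\|_K\le1/r$ such that
$$
\Phi(v)-L\|v-v_*\|_K^2+\operatorname{Re}\langle v-v_*,y\rangle_K
$$
attains its maximum on $\mathcal B$. This expression is nonnegative at $v_*$ and at most $-1$ on the boundary sphere. So the maximum is attained at an interior point, which we now call $v$. With $w=L(v-v_*)-y/2$ we obtain
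$$
\Phi(v+\eta)-\Phi(v)\le2\operatorname{Re}\langle\eta,w\rangle_K+L\|\eta\|_K^2
\tag{1}
$$
for all sufficiently small $\eta\in K$. Moreover $\|w\|_K\le Lr+1/r$.

Let $(p,h)\in G_v$, with $h=pv$, be the minimizer defining $\Phi(v)$. Minimality gives $\langle q,p\rangle+\langle qv,h\rangle_t=\Phi(v)$ for $q\in Q$. Expanding squares, we find for $q\in Q$ and $\eta\in K$ that
$$
\|q\|_2^2+\|q(v+\eta)\|_t^2-\Phi(v)=\Delta^2+2\operatorname{Re}\langle q\eta,h\rangle_t,
\tag{2}
$$
where
$$
\Delta=\big(\|q-p\|_2^2+\|q(v+\eta)-h\|_t^2\big)^{1/2}.
$$

Apply Lemma 1 to the maps $\varphi\mapsto\varphi h$ and $\varphi\mapsto M_\varphi^*h$ in $K_t$, and to $\varphi\mapsto M_\varphi^*w$ in $K$. Their norms are at most $\gamma\sqrt M$, $\gamma\sqrt M$ and $\gamma\|w\|_K$. Let $u$ be the sum of the three weights, and let $F$ be outer with $|F|^2=1+|p|^2+u$ on $\mathbb T$. Then
$$
\|F\|_2\le C_1,\qquad |F|\ge\max(1,|p|)\ \text{ in }\mathbb D .
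$$
Put $a=p/F$, so that $\|a\|_\infty\le1$. For $q\in Q$ put $d=(q-p)/F\in H^\infty$. Since $\int|d|^2u\,dm\le\|q-p\|_2^2\le\Delta^2$, we have for all $\xi\in K$
$$
\|dh\|_t\le\Delta,\qquad
|\langle d\xi,h\rangle_t|\le\Delta\|\xi\|_t,\qquad
|\langle d\xi,w\rangle_K|\le\Delta\|\xi\|_K .
\tag{3}
$$

**Step 3: first variation.** Take $\eta=s\xi/F$ with $\xi\in K$ and $s\in\mathbb C$. Then $q\eta=s(a+d)\xi$. By (3), the right side of (2) is at least
$$
2\operatorname{Re}\big(s\langle a\xi,h\rangle_t\big)+\Delta^2-2|s|\Delta\|\xi\|_t
\ \ge\ 2\operatorname{Re}\big(s\langle a\xi,h\rangle_t\big)-|s|^2\|\xi\|_t^2 .
$$
Take the infimum over $q\in Q$, compare with (1), and let $s\to0$ in every direction. This gives
$$
\langle a\xi,h\rangle_t=\langle\xi/F,w\rangle_K\qquad(\xi\in K).
\tag{4}
$$

**Step 4: second variation.** Now take $\eta=sa\xi$, with $\|\xi\|_K\le1$ and $s>0$ small. Choose $q=q_s\in Q$ with
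$$
\|q\|_2^2+\|q(v+\eta)\|_t^2\le\Phi(v+\eta)+s^2 .
$$
Applying (4) to $q\xi$ gives
$$
\langle q\eta,h\rangle_t=s\langle q\xi/F,w\rangle_K=\langle\eta,w\rangle_K+s\langle d\xi,w\rangle_K .
$$
Hence (1), (2) and (3) yield $\Delta^2-2s\Delta\le(L\gamma^2+1)s^2$. Therefore $\Delta\le C_2s$.

Since $av=h/F$, we have the identity
$$
s\,qa^2\xi=a\big(q(v+\eta)-h\big)-dh .
$$
The right side has $K_t$-norm at most $(\gamma+1)\Delta$. Dividing by $sF$, we get
$$
\|(q_s/F)a^2\xi\|_t\le\gamma(\gamma+1)C_2=:C_3 .
$$
Also $\|q_s-p\|_2\le C_2s$, so $q_s/F\to a$ pointwise as $s\to0$. Consequently
$$
\|a^3\xi\|_t\le C_3\|\xi\|_K\qquad(\xi\in K).
\tag{5}
$$

**Step 5: the limit $t\to\infty$.** Write $p_t,F_t,a_t$ for the functions just constructed. Along a sequence $t\to\infty$, the functions $p_t$ and $F_t$ converge weakly in $H^2$ to limits $p$ and $F$. Then $\langle p,\kappa\rangle=1$ and $|F|\ge\max(1,|p|)$ in $\mathbb D$. Since $F\in H^2$ and $1/F\in H^\infty$, the function $F$ is outer.

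Let $\xi\in K$. By (5), $a_t^3\xi=x_t+y_t$ with $(x_t)$ bounded in $H$ and $\|y_t\|_K\to0$. Thus $x_t\to(p/F)^3\xi$ pointwise, and so $(p/F)^3\xi\in H$. ∎

## 4. Controlling quotients

For $g=\sum g_jz^j\in\mathcal O$ and a polynomial $f=\sum f_jz^j$, write $\langle g,f\rangle=\sum g_j\overline{f_j}$. For a module $K$ and $v\in\mathcal O\setminus\{0\}$, put
$$
\mathcal G_K(v)=\{g\in\mathcal O:gv\in K,\ \|gv\|_K\le1\},\qquad
N_K(f,v)=\sup_{g\in\mathcal G_K(v)}|\langle g,f\rangle| .
$$

**Lemma 3.** *If $\mathcal C\subset\mathcal O\setminus\{0\}$ is compact, then $\bigcup_{v\in\mathcal C}\mathcal G_K(v)$ is compact in $\mathcal O$. For every polynomial $f$ and every $c>0$, the set $\{v\ne0:N_K(f,v)<c\}$ is open in $\mathcal O$.*

*Proof.* Let $v_n\to v\ne0$ in $\mathcal O$, and let $g_n\in\mathcal G_K(v_n)$. On any circle $|z|=\rho<1$ on which $v$ has no zeros, the $g_n$ are uniformly bounded for large $n$. By the maximum principle and Montel's theorem, a subsequence converges to some $g\in\mathcal O$. Along it $g_nv_n\to gv$ pointwise, so $g\in\mathcal G_K(v)$. Both assertions follow. ∎

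**Lemma 4.** *Let $H\subset K$ be modules, let $\kappa\in H^2$, and let $0\ne v\in K\setminus D_\kappa$. For every $\varepsilon>0$ there is a polynomial $f$ with $\|f-\kappa\|_2<\varepsilon$ and $N_H(f,v)<\varepsilon$.*

*Proof.* Let $s_\lambda$ and $k^H_\lambda$ be the kernels of $H^2$ and $H$. The subspace $\{(p,h)\in H^2\oplus H:h=pv\}$ is the orthogonal complement of the vectors $(\overline{v(\lambda)}s_\lambda,-k_\lambda^H)$. Since $v\notin D_\kappa$, the vector $(\kappa,0)$ is orthogonal to this subspace. Hence there are finite sums
$$
f_*=\sum\overline{c_iv(\lambda_i)}\,s_{\lambda_i},\qquad y=\sum\overline{c_i}\,k^H_{\lambda_i}
$$
with $\|f_*-\kappa\|_2<\varepsilon$ and $\|y\|_H<\varepsilon$.

Let $S_n$ denote the $n$th Taylor partial sum. Uniformly for $g$ in the compact set $\mathcal G_H(v)$,
$$
\langle g,S_nf_*\rangle=\sum c_iv(\lambda_i)(S_ng)(\lambda_i)\longrightarrow\langle gv,y\rangle_H .
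$$
Take $f=S_nf_*$ with $n$ large. ∎

The next lemma is an affine version of Zenger's lemma [Z]. The idea of combining Zenger's lemma with high powers of $z$ in a successive approximation comes from the Scott Brown technique, as used by Ambrozie and Müller [AMü].

**Lemma 5.** *Let $\ell_1,\dots,\ell_n$ be bounded linear functionals on a Hilbert space. Let $x_i\in\mathbb C\setminus\{0\}$, $c_i>0$ and $R>0$, and put $c=\sum c_i$. There is $\beta$ with $\|\beta\|\le R$ such that all $x_i+\ell_i(\beta)$ are nonzero and the functional*
$$
D(y)=\sum_i\frac{c_i\,\ell_i(y)}{x_i+\ell_i(\beta)}
$$
*has norm at most $c/R$.*

*Proof.* By weak compactness, $\Psi(\beta)=\sum c_i\log|x_i+\ell_i(\beta)|$ attains its maximum over the ball $\|\beta\|\le R$. The maximum is at least $\Psi(0)>-\infty$. At a maximizer $\beta$, differentiation gives $\operatorname{Re}D(y-\beta)\le0$ whenever $\|y\|\le R$. Hence $R\|D\|\le\operatorname{Re}D(\beta)$.

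The function $U(\zeta)=\sum c_i\log|\zeta x_i+\ell_i(\beta)|$ is subharmonic on $\mathbb C$. For $|\zeta|=1$ we have $U(\zeta)=\Psi(\bar\zeta\beta)\le U(1)$. So $U\le U(1)$ on $[0,1]$, and the derivative of $U$ along the real axis at $1$ is nonnegative. This derivative equals $c-\operatorname{Re}D(\beta)$. Thus $R\|D\|\le c$. ∎

**Lemma 6.** *Let $K$ be a module, $W\subset\mathcal O\setminus\{0\}$ an open set, $v\in K\cap W$, $f$ a polynomial and $R>0$. There is $\tilde v\in K\cap W$ with*
$$
\|\tilde v-v\|_K\le R,\qquad N_K(f,\tilde v)\le3\gamma\|f\|_2/R .
$$

For radial spaces with hyponormal shift, a related perturbation estimate appears in [LLZ, Proposition 3.1].

*Proof.* We may assume that $\|f\|_2=1$. Choose $N>\deg f$ so large that the compact set
$$
\mathcal C=\{v+z^N\beta:\|\beta\|_K\le R/\gamma\}\subset\mathcal O
$$
lies in $W$. By Lemma 3, $\mathcal G=\bigcup_{u\in\mathcal C}\mathcal G_K(u)$ is compact.

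The density $\sigma(\zeta)=|1+\zeta^Nf(\zeta)|^2$ on $\mathbb T$ has integral $2$. Expanding $\sigma$ and using $N>\deg f$, we get
$$
\int_{\mathbb T}(\rho\zeta)^Ng(\rho\zeta)\sigma(\zeta)\,dm(\zeta)=\rho^N\langle g(\rho\,\cdot),f\rangle
\qquad(g\in\mathcal O,\ 0<\rho<1).
$$
As $\rho\to1$, the right side tends to $\langle g,f\rangle$ uniformly on $\mathcal G$.

Fix $\rho$ close to $1$ such that $v$ has no zeros on $|z|=\rho$. The family $\mathcal G$ is equicontinuous on this circle, so the integral can be approximated uniformly on $\mathcal G$ by a finite sum. We obtain points $\lambda_i$ with $v(\lambda_i)\ne0$, and weights $c_i>0$ with $\sum c_i=2$, such that
$$
\Big|\langle g,f\rangle-\sum c_i\lambda_i^Ng(\lambda_i)\Big|\le\gamma/R\qquad(g\in\mathcal G).
\tag{6}
$$

Apply Lemma 5 in $K$ with $x_i=v(\lambda_i)$, $\ell_i(y)=\lambda_i^Ny(\lambda_i)$ and radius $R/\gamma$. Put $\tilde v=v+z^N\beta\in\mathcal C$. Then $\|\tilde v-v\|_K\le R$. For $g\in\mathcal G_K(\tilde v)$,
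$$
\Big|\sum c_i\lambda_i^Ng(\lambda_i)\Big|=|D(g\tilde v)|\le2\gamma/R .
$$
Together with (6), this proves the lemma. ∎

**Lemma 7.** *If the functions in $K$ have no common zero, the functions with only simple zeros form a residual subset of $K$.*

*Proof.* Cover $\mathbb D$ by countably many closed discs $\Gamma\subset\mathbb D$, on each of which some $y\in K$ has no zeros. The set of $v\in K$ with $|v|+|v'|>0$ on $\Gamma$ is open. It is dense, because $v-cy$ belongs to it unless $c$ is one of the finitely many critical values of $v/y$ on $\Gamma$. ∎

## 5. Proof of Theorem B

### Part 1

Suppose that $(H:K)$ is weak\* dense, and let $v\in I_K(Z)$. Then $\varphi v\in I_H(Z)$ for all $\varphi\in(H:K)$. By weak\* continuity of $\varphi\mapsto\varphi v$, the function $v$ lies in the closure of $I_H(Z)$ in $K$.

Conversely, suppose that a nonconstant inner function $\theta$ divides every element of $(H:K)$. We construct a set $Z$ for which density fails.

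If $\theta$ has a zero, let $\vartheta$ be the Blaschke factor at that zero. Otherwise let $\vartheta$ be an inner cube root of $\theta$. In both cases, if $p\in H^2$, $F$ is outer and $\theta$ divides $(p/F)^3$, then $p\in\vartheta H^2$. Put $\kappa=1-\overline{\vartheta(0)}\vartheta$. Then
$$
\kappa\perp\vartheta H^2,\qquad \|\kappa\|_2\le1,\qquad\langle1,\kappa\rangle=1-|\vartheta(0)|^2>0 .
$$
By Proposition 2, $D_\kappa$ is meagre in $K$.

We construct polynomials $f_n$, open sets $W_n\subset\mathcal O\setminus\{0\}$ and functions $v_n\in K\cap W_n$ with
$$
\|f_n-\kappa\|_2\le4^{-n},\qquad\|v_{n+1}-v_n\|_K\le2^{1-n},\qquad\overline{W_{n+1}}\subset W_n,
$$
such that every $v\in\overline{W_{n+1}}$ satisfies
$$
|v|+|v'|>0\ \text{ on }\{|z|\le1-2^{-n}\},\qquad N_H(f_{n+1},v)<2^{-n},
\tag{7}
$$
and
$$
N_K(f_{n+1}-f_n,v)<4\gamma\,2^{-n}.
\tag{8}
$$

Start with $f_0=0$, $W_0=\mathcal O\setminus\{0\}$ and any nonzero $v_0\in K$. Suppose that $f_n,W_n,v_n$ have been chosen.

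By Baire's theorem and Lemma 7, there is $u\in(K\cap W_n)\setminus D_\kappa$ with only simple zeros and $\|u-v_n\|_K\le2^{-n}$. Lemma 4 gives a polynomial $f_{n+1}$ with $\|f_{n+1}-\kappa\|_2\le4^{-n-1}$ and $N_H(f_{n+1},u)<2^{-n}$.

By Lemma 3, the set $W$ of $v\in W_n$ satisfying (7) is an open neighbourhood of $u$ in $\mathcal O$. Apply Lemma 6 to $W$, $u$ and $f_{n+1}-f_n$, with $R=2^{-n}$. Since $\|f_{n+1}-f_n\|_2\le\frac54\,4^{-n}$, we obtain $v_{n+1}\in K\cap W$ that satisfies (8) and $\|v_{n+1}-u\|_K\le2^{-n}$.

Condition (8) is open too. So we can choose an open neighbourhood $W_{n+1}$ of $v_{n+1}$ whose closure lies in $W$ and consists of functions satisfying (8). This completes the induction.

The sequence $(v_n)$ converges in $K$. Its limit $v$ lies in every $\overline{W_{n+1}}$. Hence $v$ is nonzero, has only simple zeros, and satisfies (7) and (8) for all $n$.

Let $Z$ be the zero set of $v$. For $y\in I_K(Z)$ the quotient $y/v$ is analytic. By (8), the formula
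$$
\ell(y)=\lim_{n\to\infty}\langle y/v,f_n\rangle
$$
defines a linear functional on $I_K(Z)$ of norm at most $8\gamma$. By (7), $\ell$ vanishes on $I_H(Z)$. But $\ell(v)=\langle1,\kappa\rangle\ne0$. Thus $I_H(Z)$ is not dense in $I_K(Z)$.

### Part 2

Every set of uniqueness for $K$ is one for $H$. If $0\ne\varphi\in(H:K)$, the inclusion $\varphi I_K(Z)\subset I_H(Z)$ gives the converse.

Now suppose that $(H:K)=\{0\}$. By Proposition 2, each $D_{z^j}$ is meagre. For $j\ge0$ and $\varepsilon>0$, the set
$$
U_{j,\varepsilon}=\{v\in K\setminus\{0\}:N_H(z^j,v)<\varepsilon\}
$$
is open in $K$. We show that it is dense.

Take $0\ne u\in K\setminus D_{z^j}$ and $R,\delta>0$. Lemma 4 gives a polynomial $f$ with $\|z^j-f\|_2<\delta$ and $N_H(f,u)<\delta$. Lemmas 3 and 6 then give a nonzero $v\in K$ with
$$
\|v-u\|_K\le R,\qquad N_H(f,v)<\delta,\qquad N_K(z^j-f,v)\le3\gamma\delta/R .
$$
If $C$ bounds the inclusion $H\subset K$, then $N_H\le CN_K$. Therefore
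$$
N_H(z^j,v)\le\delta(1+3C\gamma/R),
$$
which is less than $\varepsilon$ for small $\delta$. Since such $u$ are dense and $R$ is arbitrary, $U_{j,\varepsilon}$ is dense.

By Baire's theorem and Lemma 7, a residual set of $v\in K$ have only simple zeros and satisfy $N_H(z^j,v)=0$ for all $j$. If $h\in H$ vanishes on the zero set of such a $v$, then $h/v$ is analytic and all its Taylor coefficients vanish. So this zero set is a set of uniqueness for $H$. It is not one for $K$, since $v\neq 0$. ∎

## 6. Proof of Theorem A

For $x\in\mathcal H_1$, the map $\varphi\mapsto M_\varphi^*x$ is bounded into $\mathcal H_1$ by the closed graph theorem. It is weak\* continuous into $\mathcal H_2$, hence also into $\mathcal H_1$. Polynomials are weak\* dense in $H^\infty$, so all members of $\operatorname{Lat}X$ and $\operatorname{Lat}X_1$ are invariant under every $M_\varphi^*$.

**(a)⇒(b).** This is the usual pseudosimilarity argument. For $\varphi\in\mathfrak c$, the operator $M_\varphi^*:\mathcal H_2\to\mathcal H_1$ is bounded.

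Let $\mathcal E\in\operatorname{Lat}X_1$, let $E$ be its closure in $\mathcal H_2$, and let $x\in E\cap\mathcal H_1$. For $\varphi\in\mathfrak c$, continuity gives $M_\varphi^*x\in\mathcal E$. Since $1$ is in the weak\* closure of $\mathfrak c$, we get $x\in\mathcal E$. Thus $\tau(E)=\mathcal E$.

Next let $E\in\operatorname{Lat}X$ and $x\in E$. Then $M_\varphi^*x\in\tau(E)$ for $\varphi\in\mathfrak c$, so $x$ lies in the $\mathcal H_2$-closure of $\tau(E)$. Hence $\tau$ and closure in $\mathcal H_2$ are mutually inverse. Both preserve inclusion.

**(b)⇒(c)⇒(d).** The line $\mathbb Ck_\lambda$ is a nonzero member of $\operatorname{Lat}X$. If $\tau$ is injective, its trace is nonzero, so $k_\lambda\in\mathcal H_1$. Subspaces spanned by kernels are invariant, so (c) implies (d).

**(d)⇒(a).** Let $\Lambda=\{\lambda:k_\lambda\in\mathcal H_1\}$. For $Z\subset\Lambda$, let $\mathcal E_Z$ and $E_Z$ be the closed spans of $\{k_\lambda:\lambda\in Z\}$ in $\mathcal H_1$ and $\mathcal H_2$. Condition (d) gives
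$$
\mathcal E_Z=E_Z\cap\mathcal H_1 .
\tag{9}
$$
In particular, $\mathcal E_Z=\mathcal H_1$ whenever $Z$ has an accumulation point in $\mathbb D$.

We claim that $\|k_\lambda\|_{\mathcal H_1}$ is bounded on $\Lambda\cap\Gamma$ for each compact $\Gamma\subset\mathbb D$. Otherwise it tends to infinity along distinct points $\lambda_n\in\Lambda\cap\Gamma$. The unit vectors $e_n=k_{\lambda_n}/\|k_{\lambda_n}\|_{\mathcal H_1}$ then tend to zero in $\mathcal H_2$, and hence weakly in $\mathcal H_1$. Pass to a subsequence with $\sum_{i\ne j}|\langle e_i,e_j\rangle_{\mathcal H_1}|^2<1$. Its Gram matrix is invertible, so $e_1$ is not in the closed span of the other $e_n$. This contradicts $\mathcal E_Z=\mathcal H_1$ for $Z=\{\lambda_n:n\ge2\}$.

Since $\Lambda$ is dense, the claim and weak compactness give $\Lambda=\mathbb D$.

For $x\in\mathcal H_1$ define $\hat x(\lambda)=\langle x,k_\lambda\rangle_{\mathcal H_1}$. Let $J:\mathcal H_1\to\mathcal H_2$ be the inclusion. Then $J^*$ has dense range, and $\widehat{J^*h}=h$ for $h\in\mathcal H_2$. By the claim, each $\hat x$ is a locally uniform limit of analytic functions, and so is analytic. The map $x\mapsto\hat x$ is injective because $\mathcal E_{\mathbb D}=\mathcal H_1$.

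Thus $K=\{\hat x:x\in\mathcal H_1\}$, with $\|\hat x\|_K=\|x\|_{\mathcal H_1}$, is a space containing $H:=\mathcal H_2$. It has no common zero. It is a module, because the $\mathcal H_1$-adjoint of $M_\varphi^*|\mathcal H_1$ corresponds to multiplication by $\varphi$.

Let $Z\subset\mathbb D$, and suppose that $\hat x\perp I_H(Z)$ in $K$. Then $\langle x,h\rangle_{\mathcal H_2}=\langle x,J^*h\rangle_{\mathcal H_1}=0$ for all $h\in I_H(Z)$. Hence $x\in E_Z$, and $x\in\mathcal E_Z$ by (9). This means that $\hat x\perp I_K(Z)$. Therefore $I_H(Z)$ is dense in $I_K(Z)$ for every $Z$.

By Theorem B, $(H:K)$ is weak\* dense. Finally, let $\varphi\in(H:K)$. The operator $V:\mathcal H_1\to\mathcal H_2$ given by $Vx=\varphi\hat x$ is bounded, and $VJ^*=M_\varphi$. So $M_\varphi^*=JV^*$ has range in $\mathcal H_1$. Thus $(H:K)\subset\mathfrak c$, which proves (a). ∎

## 7. Proof of Corollary C

If $\mathcal H_1=T\mathcal H_2$ for a bounded operator $T$, Douglas's range inclusion lemma gives
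$$
\varphi\in\mathfrak c\iff\|\varphi f\|\le C\|T^*f\|\ \text{ for some $C$ and all }f\in\mathcal H_2.
\tag{10}
$$
Similarly, $k_\lambda\in\mathcal H_1$ if and only if $|f(\lambda)|\le C_\lambda\|T^*f\|$ for all $f$.

**Parts 1 and 2.** On $H^2$, the operator $M_\theta^*$ is onto for every inner $\theta$. So $\mathfrak c$ contains the outer factor of each of its nonzero elements. The first assertion of part 1 now follows from Theorem A.

The spaces $\mathcal H[\mathbf B]$ and the sub-Bergman spaces have contractive $X_1$, by [AM] and [FMR, Lemma 5.5], so these pairs are admissible. We treat them together. Let $\nu$ be the measure defining the norm of $H^2$ or $A^2$, and put
$$
T=\Big(I-\sum M_{b_i}M_{b_i}^*\Big)^{1/2},\qquad\rho=1-\sum|b_i|^2 .
$$
Since $M_{b_i}^*f$ is an orthogonal projection of $\overline{b_i}f$ in $L^2(\nu)$,
$$
\|Tf\|^2\ge\int|f|^2\rho\,d\nu .
\tag{11}
$$
In the Bergman case $\rho$ is positive and continuous in $\mathbb D$, so (11) shows that all kernels belong to $\mathcal H_1$.

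Suppose that $\log\rho\in L^1(\mathbb T)$. Let $a$ be outer with $|a|^2=\rho$ on $\mathbb T$. By subharmonicity, $|a|^2\le\rho$ in $\mathbb D$. Hence $a\in\mathfrak c$, by (10) and (11).

Conversely, let $0\ne\varphi\in\mathfrak c$. Testing (10) on $k_\lambda$ gives $|\varphi(\lambda)|^2\le C^2\rho(\lambda)$. Taking radial limits, first with finite partial sums of $\sum|b_i|^2$, gives the same inequality almost everywhere on $\mathbb T$. So $\log\rho\in L^1(\mathbb T)$.

For a single function $b$, this integrability is the classical criterion for being non-extreme. Theorem A completes the proof of parts 1 and 2.

**Part 3.** The pair is admissible and $\varphi\in\mathfrak c$. So we need only decide when $\mathfrak c$ has a common inner factor. Let $\mu$ be the singular measure of $\varphi$, and write $S_\nu$ for the singular inner function with measure $\nu$.

Suppose that $\mu$ is not carried by a countable union of Beurling–Carleson sets. Then some nonzero positive measure $\nu\le\mu$ vanishes on all such sets. By the Korenblum–Roberts theorem [K, R], $S_\nu A^2$ is then dense in $A^2$.

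For $\psi\in\mathfrak c$, (10) gives $\|\psi f\|\le C\|S_\nu f\|$. So multiplication by $\psi/S_\nu$ extends to a bounded operator on $A^2$, and $\psi/S_\nu\in H^\infty$. Thus $S_\nu$ divides every element of $\mathfrak c$.

Now suppose that $\mu$ is carried by such a union. Multiplication by $z-\lambda$ is bounded below on $A^2$ for $\lambda\in\mathbb D$. So if $\varphi$ has a zero of order $n$ at $\lambda$, then $\varphi/(z-\lambda)^n\in\mathfrak c$. Hence $\mathfrak c$ has no common zero.

Let $E$ be a Beurling–Carleson set, and put $S=S_{\mu|E}$. By [TW] there is an outer function $a$, smooth on $\overline{\mathbb D}$, that vanishes on $E$ with all its derivatives. On $\mathbb T\setminus E$ we have $|S^{(j)}|\le C_j\operatorname{dist}(\cdot,E)^{-2j}$, so $a\overline S\in C^\infty(\mathbb T)$.

The Hardy space Toeplitz operator $T_{\zeta^n}$ has norm at most $(1+|n|)^{1/2}$ with respect to the $A^2$ norm. Hence $T_{a\overline S}$ is bounded in that norm. Since $af=T_{a\overline S}(Sf)$ for $f\in H^2$, we obtain $\|af\|\le C\|Sf\|$ on $A^2$ by density. By (10), $a\varphi/S\in\mathfrak c$.

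A common inner divisor of $\mathfrak c$ is therefore singular, with a measure that is at most $\mu$ and vanishes on every Beurling–Carleson set. That measure is zero. ∎

## 8. Two examples

### Condition (a) is strictly weaker than the hypothesis of [FMR]

We give a pair with $X$ and $X_1$ contractive for which $\tau$ is bijective, although every function in $\mathfrak c$ has a zero.

Let $\lambda_n=1-2^{-n}$ for $n\geq1$, and let $B$ be the Blaschke product with these zeros. Split the nonnegative integers into consecutive finite intervals $J_1,J_2,\dots$ with $|J_n|\ge\exp(2\cdot4^n)$. Put $\alpha_j=\lambda_n$ for $j\in J_n$, and set $\omega_0=1$ and $\omega_{j+1}=\alpha_j\omega_j$. Define
$$
\mathcal H_2=\Big\{\sum f_jz^j:\sum|f_j|^2\omega_j^2<\infty\Big\},\qquad\mathcal H_1=M_B^*\mathcal H_2 .
$$
Then $M_z$ is a weighted shift with weights $\alpha_j\uparrow1$. Both $X$ and $X_1$ are contractions.

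The operator $M_z-\lambda_n$ is injective. It has closed range, because $M_z$ is a compact perturbation of the unilateral shift. By (10), $B/(z-\lambda_n)\in\mathfrak c$ for every $n$. These functions have no common inner factor, so (a) holds.

Let $x=k_{\lambda_n}/\|k_{\lambda_n}\|$. In the orthonormal basis $z^j/\omega_j$, its coordinates satisfy $x_{j+1}/x_j=\lambda_n/\alpha_j$. They are therefore constant and maximal on $J_n$, so $|x_j|^2\le1/|J_n|$ for all $j$. Put $\alpha_{-1}=0$. Since $(M_z-\lambda_n)^*x=0$,
$$
\|(z-\lambda_n)x\|^2=\langle(M_z^*M_z-M_zM_z^*)x,x\rangle_{\mathcal H_2}
=\sum_j(\alpha_j^2-\alpha_{j-1}^2)|x_j|^2\le\frac1{|J_n|}.
$$
As $\|B/(z-\lambda_n)\|_\infty\le2^n$, every $\varphi\in\mathfrak c$ satisfies
$$
|\varphi(\lambda_n)|\le\|\varphi x\|\le C\|Bx\|\le C\,2^n\exp(-4^n).
$$
A bounded zero-free function satisfies $|\varphi(\lambda_n)|\ge\exp(-C'2^n)$, by Harnack's inequality. Hence $\mathfrak c$ contains no zero-free function, and in particular no outer function.

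### The condition on kernels cannot be dropped from (c)

Let $\mathcal H_2=H^2$, and let $\mathcal H_1$ have squared norm $\sum|f_n|^22^{n(n+1)}$. Then $\mathcal H_1$ is dense in $H^2$. In the normalized monomial basis, $X_1$ is Donoghue's operator $e_n\mapsto2^{-n}e_{n-1}$.

Its nontrivial invariant subspaces are the spaces of polynomials of degree less than $n$, for $n\geq1$ [D]. So $\tau$ is onto. But $k_\lambda\notin\mathcal H_1$ for $\lambda\ne0$, so $\tau$ is not injective. For pairs lacking kernels in this way, Theorem A decides bijectivity of $\tau$ but not surjectivity alone.

## References

[AM] A. Aleman and B. Malman, *Hilbert spaces of analytic functions with a contractive backward shift*, J. Funct. Anal. 277 (2019); arXiv:1805.11842.

[AMü] C. Ambrozie and V. Müller, *Invariant subspaces for polynomially bounded operators*, J. Funct. Anal. 213 (2004).

[B] J. Bourgain, *New Banach space properties of the disc algebra and $H^\infty$*, Acta Math. 152 (1984).

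[D] W. F. Donoghue, *The lattice of invariant subspaces of a completely continuous quasi-nilpotent transformation*, Pacific J. Math. 7 (1957).

[FMR] E. Fricain, J. Mashreghi and R. Rupam, *Backward shift invariant subspaces in reproducing kernel Hilbert spaces*, Math. Scand. 126 (2020); arXiv:1709.09396.

[G] M. F. Gamal', *Quasisimilar weak contractions have isomorphic lattices of invariant subspaces*, Zap. Nauchn. Sem. POMI 282 (2001).

[H] C. Horowitz, *Zeros of functions in the Bergman spaces*, Duke Math. J. 41 (1974).

[K] B. Korenblum, *Cyclic elements in some spaces of analytic functions*, Bull. Amer. Math. Soc. 5 (1981).

[KL] V. V. Kapustin and A. V. Lipin, *Operator algebras and invariant subspaces lattices I, II*, Zap. Nauchn. Sem. LOMI 178 (1989) and 190 (1991).

[LLZ] Z. Lin, Y. Lu and C. Zu, *Weak approximate spectral synthesis in radial weighted Bergman spaces and hyponormal weighted shifts*, arXiv:2611.39403.

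[LZ] R. Lyons and A. Zhai, *Zero sets for spaces of analytic functions*, Ann. Inst. Fourier 68 (2018); arXiv:1705.03914.

[P] R. R. Phelps, *Convex Functions, Monotone Operators and Differentiability*, 2nd ed., Lecture Notes in Math. 1364, Springer, 1993.

[R] J. W. Roberts, *Cyclic inner functions in the Bergman spaces and weak outer functions in $H^p$, $0<p<1$*, Illinois J. Math. 29 (1985).

[Sa] D. Sarason, *Doubly shift-invariant spaces in $H^2$*, J. Operator Theory 16 (1986).

[SF] B. Sz.-Nagy and C. Foias, *Local characterization of operators of class $C_0$*, J. Funct. Anal. 8 (1971).

[St] C. Stegall, *Optimization of functions on certain subsets of Banach spaces*, Math. Ann. 236 (1978).

[TW] B. A. Taylor and D. L. Williams, *Ideals in rings of analytic functions with smooth boundary values*, Canad. J. Math. 22 (1970).

[Z] C. Zenger, *On convexity properties of the Bauer field of values of a matrix*, Numer. Math. 12 (1968).
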